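\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}

\title{Dimension two implies higher dimensions in prime fields:\\ a short proof}
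\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gan proved that the sharp Furstenberg set estimate in $\Fp^2$ implies the sharp Furstenberg set estimate and the sharp exceptional set estimate in every dimension and codimension. We give a short proof that uses no induction on the dimension. Both estimates follow from one inequality, which bounds the number of rich $k$-planes in $\Fp^n$ in terms of the number of rich lines in $\Fp^2$ and loses only constant factors.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the four main theorems of Gan \cite{Gan}, for the full range of parameters. The only input is the planar estimate that Gan also assumes. The tools are the inequalities of Markov and Chebyshev, applied to random affine maps.

\subsection{Background}

\subsubsection{Furstenberg set problem}

How small can a set be if many $k$-planes each contain many of its points? For lines in $\R^2$, with size measured by Hausdorff dimension, this question appears in Wolff's survey \cite{Wolff}. It was answered by Orponen--Shmerkin \cite{OS} and Ren--Wang \cite{RW}. Cs\"ornyei and Stull extended the answer to hyperplanes in $\R^n$ whose intersections with the set have dimension greater than $n-2$ (see the account in \cite{Nie}), and Nie \cite{Nie} completed the case of hyperplanes. Over finite fields, R.~Oberlin \cite{Oberlin} treated sets that contain the planes entirely.

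\subsubsection{Exceptional set estimate}

By the theorems of Marstrand \cite{Marstrand} and Mattila \cite{Mattila}, almost every orthogonal projection of a Borel set has the largest possible dimension. An exceptional set estimate bounds the set of projections whose image falls below a given threshold. Sharp estimates are known in $\R^2$ \cite{RW}, and for projections to lines and hyperplanes in $\R^n$ \cite{CCLLMS}. For bounds valid over all finite fields, see Bright--Gan \cite{BG} and Lund--Zhang \cite{LZ}.

\subsection{The problems in prime fields}

We keep the notation of \cite{Gan}. Let $p$ be a prime and let $1\le k<n$. The set $G(k,\Fp^n)$ of $k$-dimensional subspaces has $\sim p^{k(n-k)}$ elements, and the set $A(k,\Fp^n)$ of affine $k$-planes has $\sim p^{(k+1)(n-k)}$ elements. A constant $\lam\in(0,1]$ is fixed throughout. Implicit constants, and the meaning of ``$p$ large'', may depend on $n,k,\lam,\e$ and the fixed exponents, but not on $p$ or on the sets. We write $x_+=\max\{x,0\}$.

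\subsubsection{Furstenberg set problem}

\begin{definition}
Let $0\le s\le k$ and $0\le t\le (k+1)(n-k)$. A set $E\subset\Fp^n$ is an \emph{$(s,t;n,k;\lam)$-set} if there are at least $\lam p^t$ affine $k$-planes, each containing at least $\lam p^s$ points of $E$.
\end{definition}

The planar input is the following statement, which we need only for $\lam=1$.

\begin{conjecture}[{\cite[Conjecture 1.5]{Gan}}]\label{conj}
Let $s\in(0,1]$, $t\in(0,2]$ and $\e>0$. Every $(s,t;2,1;1)$-set $E$ satisfies
\[ \#E\gtrsim p^{\min\{s+t,\ (3s+t)/2,\ s+1\}-\e}. \]
\end{conjecture}

This has recently been proved by Lewko \cite{Lewko} and independently by Miao and Xie \cite{MX}. We keep it as a hypothesis, since the implication is what we are reproving. The next two theorems are \cite[Theorems 1.7 and 1.8]{Gan}. The index $\bF$ is given in Definition \ref{defF}.

\begin{theorem}[Upper bound]\label{thmFup}
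Let $0\le s\le k$ and $0\le t\le (k+1)(n-k)$. For every prime $p$ there is an $(s,t;n,k;1)$-set $E$ with $\#E\lesssim p^{\bF(s,t;n,k)}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thmFlow}
Assume Conjecture \ref{conj}, and let $\e>0$. Every $(s,t;n,k;\lam)$-set $E$ satisfies $\#E\gtrsim p^{\bF(s,t;n,k)-\e}$.
\end{theorem}

Because our reduction loses only constants, Lewko's incidence theorem also removes the $\e$ from Theorem \ref{thmFlow}; see Corollary \ref{noloss}.

\subsubsection{Exceptional set estimate}

\begin{definition}
For $A\subset\Fp^n$ and a subspace $V$, let $\pi_V^*(A)$ be the set of cosets of $V$ that meet $A$. Put
\[ E_s(A;n,k)=\{V\in G(n-k,\Fp^n):\ \#\pi_V^*(A)<p^s\}. \]
\end{definition}

The next two theorems are \cite[Theorems 1.10 and 1.11]{Gan}. The index $\bM$ is given in Definition \ref{defM}, and $p^{-\infty}$ means $0$.

\begin{theorem}[Lower bound]\label{thmMlow}
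Let $a\in(0,n]$ and $s>0$. For $p$ large there is a set $A\subset\Fp^n$ with $\#A\gtrsim p^a$ and $\#E_s(A;n,k)\gtrsim p^{\bM(a,s;n,k)}$.
\end{theorem}

\begin{theorem}[Upper bound]\label{thmMup}
Assume Conjecture \ref{conj}. Let $a\in(0,n]$, $s>0$, $\e>0$ and $p\ge\lam^{-1/\e}$. Every $A\subset\Fp^n$ with $\#A\ge\lam p^a$ satisfies
\[ \#E_{s-\e}(A;n,k)\lesssim p^{\bM(a,s;n,k)+\e}. \]
\end{theorem}

\subsection{Strategy of the proof}

To our knowledge, the only earlier proof of Theorems \ref{thmFlow} and \ref{thmMup} is the one in \cite{Gan}. It raises the dimension one step at a time, with separate inductions for the two theorems. The steps require repeated pigeonholing and three recursive inequalities for $\bF$ and $\bM$, which are checked case by case. We estimate the number of rich planes directly.

Impose $n-k$ random affine equations, one after another, on a set of $Np^{d+m}$ points. We want to bound the probability that $rp^d$ points survive, where $r$ and $N/r$ are smaller than $p$. In the extremal examples the equations fall into three groups:
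\begin{enumerate}
\item each of the first $m$ equations divides the size of the set by $p$, as a typical equation does;
\item the next equation takes the size from $Np^d$ to $rp^d$;
\item the remaining equations remove nothing.
\end{enumerate}
The main observation is that this is the only pattern that matters. If the equations of a rich plane are replaced by random linear combinations of them, the plane does not change, while the points \emph{outside} it disappear at the typical rate. Group (1) then costs nothing. Each equation in group (3) costs a factor $p^{-(d+2)}$, because it has to vanish at $d+2$ affinely independent points. Group (2) is a question about hyperplanes, which one random slice and one random projection turn into a question about lines in $\Fp^2$. The resulting bound for rich planes gives Theorem \ref{thmFlow} at once. Applied to the fibers of the exceptional projections, it gives Theorem \ref{thmMup}.

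Several ingredients are not new. The indices are Gan's, and our examples are his product examples written in coordinates. He also deduced the exceptional set estimate from the Furstenberg estimate when $n=k+1$ \cite[Section 7]{Gan}; we observe that such a deduction works for all $n$ and $k$. The same passage from incidences to projections is used in \cite{LZ}. Lowering the dimension of a point--hyperplane configuration by slicing and projecting is the method of Cs\"ornyei--Stull and of Nie \cite{Nie} over $\R$, and Proposition \ref{hyper} is a finite-field version done in a single step. Factoring a random linear map through an intermediate space is a device from linear hashing \cite{ADMPT}. So is the count of independent tuples in Lemma \ref{tuples}; see for example \cite{Bshouty}.

\subsection{Structure of the paper}

Section \ref{secprelim} contains the indices and three short lemmas. Sections \ref{secFup} and \ref{secMlow} contain the examples. Section \ref{sechyper} treats hyperplanes, and Section \ref{secplanes} treats all codimensions and proves Theorem \ref{thmFlow}. Section \ref{secMup} proves Theorem \ref{thmMup}.

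\section{Preliminary}\label{secprelim}

\subsection{Definition of $\bF(s,t;n,k)$ and $\bM(a,s;n,k)$}

Put $g(\si,\tau)=\min\{\tau,\frac12(\si+\tau),1\}$. The exponent in Conjecture \ref{conj} is then $s+g(s,t)-\e$. For $0\le\ga<1$ we have
\begin{equation}\label{inverse}
\ga<g(\si,\tau)\quad\Longleftrightarrow\quad \ga+(\ga-\si)_+<\tau .
\end{equation}

\begin{definition}[Furstenberg index]\label{defF}
If $s>0$, write $s=d+\si$ with $d\in\{0,\dots,k-1\}$ and $\si\in(0,1]$.
\begin{enumerate}
\item[(a)] If $s=0$, put $\bF(s,t;n,k)=(t-k(n-k))_+$.
\item[(b)] If $s>0$ and $t\le(k-d-1)(n-k)$, put $\bF(s,t;n,k)=s$.
\item[(c)] Otherwise write $t=(k-d-1)(n-k)+(d+2)m+\tau$ with $m\in\{0,\dots,n-k-1\}$ and $\tau\in(0,d+2]$, and put
\[ \bF(s,t;n,k)=s+m+g(\si,\tau). \]
\end{enumerate}
\end{definition}

\begin{definition}[Marstrand index]\label{defM}
Put $\bM(a,s;n,k)=k(n-k)$ if $s>\min\{a,k\}$, and $\bM(a,s;n,k)=-\infty$ if $s\le a-(n-k)$. In the remaining range write
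\begin{equation}\label{canon}
s=l+\ga,\qquad a-s=d+\si,\qquad \ga\in(0,1],\quad \si\in[0,1),
\end{equation}
with integers $0\le l\le k-1$ and $0\le d\le n-k-1$, and put
\[ \bM(a,s;n,k)=k(n-k)-(d+1)(k-l)+(\ga-\si)_+ . \]
\end{definition}

\begin{remark}
These are the indices of \cite[Definitions 2.1 and 2.4]{Gan}. Our case (c) combines cases (c) and (d) there. For $\bM$, Gan writes $a=m+\beta$ with $m$ an integer and $\beta\in(0,1]$. His Type 2 is $\ga>\beta$, where $(d,\si)=(m-l-1,1+\beta-\ga)$. His Type 3 is $\ga\le\beta$, where $(d,\si)=(m-l,\beta-\ga)$. Substituting these values in our formula gives his two formulas.
\end{remark}

\subsection{Useful lemmas}

\begin{lemma}\label{mono}
If $0<s'\le s\le\min\{a,k\}$, then $\bM(a,s';n,k)\le\bM(a,s;n,k)$.
\end{lemma}

\begin{proof}
We may assume $s'>a-(n-k)$. In the notation \eqref{canon} we have $l'\le l$ and $d'\ge d$. If both are equalities, then $\ga'-\si'\le\ga-\si$. If not, then $(d'+1)(k-l')\ge(d+1)(k-l)+1$, while $(\ga'-\si')_+\le1$.
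\end{proof}

Let $R(N,r)$ be the maximum, over sets $Q\subset\Fp^2$ with $\#Q\le N$, of the number of lines containing at least $r$ points of $Q$. The next lemma is our only use of Conjecture \ref{conj}.

\begin{lemma}\label{planar}
Assume Conjecture \ref{conj}. Fix $\si\in(0,1]$, $\ga\in[0,1)$, $C\ge1$ and $\e>0$. For $p$ large,
\[ R(Cp^{\si+\ga},\,p^\si/C)\le p^{\ga+(\ga-\si)_++\e}. \]
\end{lemma}

\begin{proof}
Put $\tau=\ga+(\ga-\si)_++\e$. After decreasing $\e$ we may assume $\tau\le2$. By \eqref{inverse} and continuity, there is $\si'\in(0,\si)$ with $\si'+g(\si',\tau)>\si+\ga$. For $p$ large, a set violating the lemma would be a $(\si',\tau;2,1;1)$-set with at most $Cp^{\si+\ga}$ points. This contradicts Conjecture \ref{conj}.
\end{proof}

A \emph{random map} $\phi:\Fp^n\to\Fp^j$ will mean a uniformly random affine map; we allow $j=0$. Its $j$ coordinates are independent random maps to $\Fp$. Its values at affinely independent points, in particular at two distinct points, are independent and uniform. For $B\subset\Fp^n$ write
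\[ B_\phi=\{x\in B:\ \phi(x)=0\}. \]
Pairwise independence gives
\begin{equation}\label{moments}
\EE\,\#B_\phi=p^{-j}\#B,\qquad \operatorname{Var}(\#B_\phi)\le p^{-j}\#B .
\end{equation}

\begin{lemma}\label{tuples}
Let $B\subset\Fp^n$, let $d\ge0$ be an integer, and let $\phi:\Fp^n\to\Fp^j$ be a random map. Then
\[ \PP\big(\#B_\phi\ge\max\{2p^d,\tfrac12\#B\}\big)\le 4^{d+2}p^{-(d+2)j}. \]
\end{lemma}

\begin{proof}
Put $K=\max\{2p^d,\frac12\#B\}$. The affine span of at most $d+1$ points has at most $p^d\le K/2$ elements. Hence a set with at least $K$ points contains at least $(K/2)^{d+2}$ ordered, affinely independent $(d+2)$-tuples. The set $B$ contains at most $(2K)^{d+2}$ such tuples, and each lies in $B_\phi$ with probability $p^{-(d+2)j}$. Now apply Markov's inequality.
\end{proof}

\section{Furstenberg set problem: upper bound}\label{secFup}

For $0<x\le p$, let $[x]$ be the set of integers in $[0,x)$. It has $\lceil x\rceil$ elements, and we also regard it as a subset of $\Fp$.

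\begin{proof}[Proof of Theorem \ref{thmFup}]
Write $j=n-k$ and $\bF=\bF(s,t;n,k)$. We will find $X\subset\Fp^k$ and $Z\subset\Fp^j$ with $\#X\ge p^s$ and $\#X\cdot\#Z\lesssim p^{\bF}$, together with at least $p^t$ affine maps $\Phi:\Fp^k\to\Fp^j$ such that $\Phi(X)\subset Z$. The graphs of these maps are distinct $k$-planes. The union $E$ of the parts of the graphs over $X$ lies in $X\times Z$, so it is the required set.

In case (a), take $X=\{0\}$, any $Z$ with $\lceil p^{\bF}\rceil$ points, and all maps with $\Phi(0)\in Z$. There are at least $p^{kj+\bF}\ge p^t$ of them.

For $s>0$, take $X=[p^\si]\times\Fp^d\times\{0\}^{k-d-1}$. The coefficients of $x_{d+2},\dots,x_k$ do not affect $\Phi(X)$. We leave them free, which gives $p^{(k-d-1)j}$ choices. It remains to choose the restriction $\Psi=(\Psi_1,\dots,\Psi_j)$ of $\Phi$ to $\Fp^{d+1}\times\{0\}^{k-d-1}$. In case (b), take $\Psi=0$ and $Z=\{0\}$.

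In case (c), let $\Psi_1,\dots,\Psi_m$ be arbitrary, which gives $p^{(d+2)m}$ choices, and let $\Psi_i=0$ for $i>m+1$. Put $\ga=g(\si,\tau)$. It suffices to find $p^\tau$ choices for $\Psi_{m+1}$ that together take $O(p^\ga)$ values on $X$. If $\tau>2$, then $\ga=1$, and we allow all $p^{d+2}$ affine functions. If $\tau\le2$, then $0\le\tau-\ga\le1$, and we take
\[ \Psi_{m+1}(x)=\alpha x_1+\beta,\qquad \alpha\in[p^{\tau-\ga}],\quad\beta\in[p^\ga]. \]
The bound on the number of values is trivial if $\ga=1$. If $\ga=\tau$, it holds because $\alpha=0$. If $\ga=\frac12(\si+\tau)$, it holds because $0\le\alpha x_1<p^\ga$ as integers.
\end{proof}

\section{Furstenberg set problem: lower bound I}\label{sechyper}

In this section we compare rich hyperplanes with rich lines.

\begin{proposition}\label{hyper}
Let $d\ge0$ and $r$ be integers with $32\le r\le p/16$, and let $0<N\le rp/2$. If $B\subset\Fp^n$ satisfies $\#B\le Np^d$ and $f:\Fp^n\to\Fp$ is a random map, then
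\[ \PP(\#B_f\ge rp^d)\le 4R(4N,r/4)\,p^{-(d+2)}. \]
\end{proposition}

\begin{proof}
Call $f$ \emph{rich} if $\#B_f\ge rp^d$, and let $\rho$ be the probability of this event. By \eqref{moments}, the mean and the variance of $\#B_f$ are at most $rp^d/2$. Chebyshev's inequality gives the preliminary bound
\begin{equation}\label{apriori}
p^d\rho\le 2/r\le 1/2 .
\end{equation}

Take independent random maps $u,v:\Fp^n\to\Fp$ and $h:\Fp^n\to\Fp^d$, and form the planar set
\[ Q=\{(u(x),v(x)):\ x\in B_h\}. \]
For a line $\ell\subset\Fp^2$, let $\cG_\ell$ be the event that $\#Q\le4N$ and $\#(Q\cap\ell)\ge r/4$. At most $R(4N,r/4)$ of these $p^2+p$ events can occur at once. They all have the same probability, because the law of $Q$ is invariant under affine bijections of $\Fp^2$. So the event $\cG=\cG_{\Fp\times\{0\}}$ satisfies
\begin{equation}\label{Gup}
\PP(\cG)\le R(4N,r/4)\,p^{-2}.
\end{equation}

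To bound $\PP(\cG)$ from below, consider the functions
\[ f_w=v+w\cdot h,\qquad w\in\Fp^d, \]
all of which agree with $v$ on $B_h$. Each $f_w$ is uniform and independent of $(u,h)$. For $w'\ne w$, the difference $f_{w'}-f_w=(w'-w)\cdot h$ is uniform and independent of $f_w$, so $f_w$ and $f_{w'}$ are independent. Thus the events $\cH_w=\{f_w\text{ is rich}\}$ have probability $\rho$ and are pairwise independent. We claim that
\begin{equation}\label{claim}
\PP(\cG\cap\cH_w)\ge\rho/2 .
\end{equation}

Condition on a rich value of $f_w$. This does not change the law of $(u,h)$. Fix $Y\subset B_{f_w}$ with $\#Y=rp^d$. Since $v=f_w=0$ on $Y_h$, the set $Q$ contains $u(Y_h)\times\{0\}$. Let $\kappa$ be the number of unordered pairs of distinct points of $Y_h$ at which $u$ takes the same value. Then
\[ \#u(Y_h)\ge\#Y_h-\kappa,\qquad \EE\,\kappa\le\tfrac12(rp^d)^2p^{-2d-1}\le r/32 . \]
By \eqref{moments}, $\#B_h$ has mean at most $N$, while $\#Y_h$ has mean $r$ and variance at most $r$. The inequalities of Markov and Chebyshev give
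\[ \PP(\#B_h>4N)\le\tfrac14,\qquad \PP(\#Y_h<r/2)\le\tfrac4r\le\tfrac18,\qquad \PP(\kappa>r/4)\le\tfrac18 . \]
If none of these three events occurs, then $\cG$ occurs. This proves \eqref{claim}.

The first two terms of inclusion--exclusion, together with \eqref{apriori}, now give
\[ \PP(\cG)\ge\sum_w\PP(\cG\cap\cH_w)-\frac12\sum_{w\ne w'}\PP(\cH_w\cap\cH_{w'})\ge\frac{p^d\rho}2-\frac{(p^d\rho)^2}2\ge\frac{p^d\rho}4 . \]
Comparing with \eqref{Gup} finishes the proof.
\end{proof}

\section{Furstenberg set problem: lower bound II}\label{secplanes}

We now prove the main inequality. Like Proposition \ref{hyper}, it is unconditional, and its proof works over any finite field.

\begin{proposition}\label{rich}
Let $d,m,r$ be integers with $d\ge0$, $0\le m<n-k$ and $32\le r\le p/16$, and let $0<N\le rp/16$. If $E\subset\Fp^n$ satisfies $\#E\le Np^{d+m}$, then the number of $k$-planes containing at least $rp^d$ points of $E$ is
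\[ \lesssim_{n,d}\ \big(1+R(32N,r/4)\big)\,p^{(k-d-1)(n-k)+(d+2)m}. \]
\end{proposition}

\begin{proof}
Put $j=n-k$. For a random map $\phi=(\phi_1,\dots,\phi_j):\Fp^n\to\Fp^j$, let
\[ S_i=\{x\in E:\ \phi_1(x)=\dots=\phi_i(x)=0\},\qquad 0\le i\le j. \]
Call $\phi$ \emph{rich} if $\#S_j\ge rp^d$. Call it \emph{regular} if
\[ \#(S_m\setminus S_j)\le4Np^d\qquad\text{and}\qquad\#(S_{m+1}\setminus S_j)\le4Np^{d-1}. \]

\emph{Mixing the equations.} Fix $\phi$, and replace it by $T\phi$, where $T\in GL_j(\Fp)$ is uniformly random. The set $S_j$ does not change. For $x\in E\setminus S_j$, the vector $T\phi(x)$ is uniform on $\Fp^j\setminus\{0\}$. Its first $i$ coordinates therefore vanish with probability $(p^{j-i}-1)/(p^j-1)\le p^{-i}$. By Markov's inequality for $i=m$ and $i=m+1$, the map $T\phi$ is regular with probability at least $1/2$. If $\phi$ is a random map independent of $T$, then $T\phi$ is again a random map. Hence
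\begin{equation}\label{mix}
\PP(\phi\text{ is rich})\le2\,\PP(\phi\text{ is rich and regular}).
\end{equation}

\emph{Imposing the equations in order.} Define the events
\[ \cD_i=\big\{\#S_j\ge\max\{2p^d,\tfrac12\#S_i\}\big\},\qquad \cH=\big\{\#S_m\le8Np^d,\ \#S_{m+1}\ge rp^d\big\}. \]
Suppose that $\phi$ is rich and regular. Then $\#(S_{m+1}\setminus S_j)\le4Np^{d-1}\le rp^d\le\#S_j$, so $\cD_{m+1}$ occurs. If $\cD_m$ does not occur, then $\#S_m<2\#(S_m\setminus S_j)\le8Np^d$, so $\cH$ occurs. Thus \eqref{mix} gives
\[ \PP(\phi\text{ is rich})\le2\,\PP(\cD_m)+2\,\PP(\cH\cap\cD_{m+1}). \]
Lemma \ref{tuples}, applied to $S_i$ and $(\phi_{i+1},\dots,\phi_j)$, shows that
\[ \PP(\cD_i\mid\phi_1,\dots,\phi_i)\le4^{d+2}p^{-(d+2)(j-i)}. \]
The event $\cH$ depends only on $\phi_1,\dots,\phi_{m+1}$. Condition on $\phi_1,\dots,\phi_m$ and, when $\#S_m\le 8Np^d$, apply Proposition \ref{hyper} with $B=S_m$, $f=\phi_{m+1}$ and $8N$ in place of $N$. This gives $\PP(\cH)\le4R(32N,r/4)p^{-(d+2)}$. Altogether,
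\begin{equation}\label{probrich}
\PP(\phi\text{ is rich})\le2\cdot4^{d+2}\big(1+4R(32N,r/4)\big)\,p^{-(d+2)(j-m)}.
\end{equation}

\emph{Counting planes.} The linear part of $\phi$ has rank $j$ with probability at least $1-\sum_{i=0}^{j-1}p^{i-n}\ge1/2$. Given this, $\phi^{-1}(0)$ is uniform in $A(k,\Fp^n)$. So the number of planes in question is $\lesssim p^{(k+1)j}\,\PP(\phi\text{ is rich})$. Since $(k+1)j-(d+2)(j-m)=(k-d-1)j+(d+2)m$, the proposition follows from \eqref{probrich}.
\end{proof}

\begin{corollary}\label{exponent}
Assume Conjecture \ref{conj}. Fix integers $d\ge0$ and $0\le m<n-k$, and numbers $\si\in(0,1]$, $\ga\in[0,1)$, $\e>0$. If $E\subset\Fp^n$ satisfies $\#E\le p^{d+m+\si+\ga}$, then the number of $k$-planes containing at least $\lam p^{d+\si}$ points of $E$ is
\[ \lesssim p^{(k-d-1)(n-k)+(d+2)m+\ga+(\ga-\si)_++\e}. \]
\end{corollary}

\begin{proof}
We may assume that $p$ is large. Since $\si>0$ and $\ga<1$, Proposition \ref{rich} applies with $r=\lfloor\lam p^\si/16\rfloor$ and $N=p^{\si+\ga}$. Now use Lemma \ref{planar}.
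\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFlow}]
In case (a), $E$ is nonempty, meets at least $\lam p^t$ planes, and each of its points lies in $O(p^{k(n-k)})$ planes. Hence $\#E\gtrsim\max\{1,p^{t-k(n-k)}\}$. In case (b), a single plane gives $\#E\ge\lam p^s$.

In case (c), fix $\ga=(g(\si,\tau)-\e)_+$, so that $0\le\ga<g(\si,\tau)$. By \eqref{inverse}, $\ga+(\ga-\si)_+<\tau$. Corollary \ref{exponent}, with a small enough $\e$ of its own, then shows that a set of at most $p^{s+m+\ga}$ points meets only $o(p^t)$ planes in $\lam p^s$ or more points. Hence $\#E>p^{s+m+\ga}\ge p^{\bF(s,t;n,k)-\e}$ for $p$ large. For bounded $p$ it is enough that $\#E\ge1$.
\end{proof}

The following strengthening is not needed for the four main theorems. It uses Lewko's theorem \cite[Theorem 1]{Lewko}: between $N$ points and $L$ lines in $\Fp^2$ there are at most $3(NL)^{2/3}+N+L+NL/p$ incidences.

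\begin{corollary}\label{noloss}
Every $(s,t;n,k;\lam)$-set $E$ satisfies $\#E\gtrsim p^{\bF(s,t;n,k)}$.
\end{corollary}

\begin{proof}
If $r\ge4$ and $N\le rp/4$, then $L+NL/p\le rL/2$, so Lewko's theorem gives $R(N,r)\lesssim N^2/r^3+N/r$. Cases (a) and (b) were proved above without loss. In case (c), put $\ga=g(\si,\tau)$, $r=\lfloor\lam p^\si/16\rfloor$ and $N=cp^{\si+\ga}$, where $c>0$ is a small constant. For $p$ large,
\[ R(32N,r/4)\lesssim c\,(p^{2\ga-\si}+p^\ga)\le2cp^\tau . \]
By Proposition \ref{rich}, a set of at most $cp^{s+m+\ga}$ points meets $\lesssim(p^{-\tau}+c)p^t$ planes in $\lam p^s$ or more points. The implicit constants do not depend on $c$. So this number is less than $\lam p^t$ when $c$ is small and $p$ is large.
\end{proof}

\section{Exceptional set estimate: lower bound}\label{secMlow}

\begin{proof}[Proof of Theorem \ref{thmMlow}]
Take first any set $A$ with $\lceil p^a\rceil$ points. If $s\le a-(n-k)$, there is nothing to prove. If $s>\min\{a,k\}$, every $V$ is exceptional for $p$ large.

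In the remaining range, use the notation \eqref{canon} and take instead $A=X\times Z\subset\Fp^{n-k}\times\Fp^k$, where
\[ X=[p^\si]\times\Fp^d\times\{0\}^{n-k-d-1},\qquad Z=\Fp^l\times[p^\ga/4]\times\{0\}^{k-l-1}. \]
Then $\#A\ge p^a/4$. Consider the linear maps $\Phi:\Fp^{n-k}\to\Fp^k$ whose restriction $\Psi$ to $\Fp^{d+1}\times\{0\}^{n-k-d-1}$ satisfies
\[ \Psi_{l+1}(x)=\alpha x_1\ \text{ for some }\alpha\in[p^{\ga-\si}/4],\qquad\Psi_i=0\ \text{ for }i>l+1 . \]
Their number is
\[ p^{(n-k-d-1)k+(d+1)l}\,\lceil p^{\ga-\si}/4\rceil\ge\tfrac14\,p^{\bM(a,s;n,k)}. \]
Let $V$ be the graph of one of them. The cosets of $V$ are the level sets of $(x,z)\mapsto z-\Phi(x)$. On $A$, coordinate $l+1$ of this map is represented by an integer of absolute value less than $p^\ga/4$, and the later coordinates vanish. Hence $\#\pi_V^*(A)\le p^l(p^\ga/2+1)<p^s$ for $p$ large.
\end{proof}

\section{Exceptional set estimate: upper bound}\label{secMup}

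\begin{proof}[Proof of Theorem \ref{thmMup}]
If $s>\min\{a,k\}$, the bound is trivial. If $s\le a-(n-k)$, then every $V$ satisfies $\#\pi_V^*(A)\ge\lam p^{a-(n-k)}\ge p^{s-\e}$, so the exceptional set is empty.

In the remaining range $\bM(a,s;n,k)$ is finite, so we may assume that $p$ is large. Passing to a subset of $A$ can only enlarge the exceptional set, so we may also assume $p^a\lesssim\#A\le p^a$. Put $\delta=\e/2$. Fix numbers
\[ s=s_0>s_1>\dots>s_J>s_{J+1}=0,\qquad J\ge1, \]
with consecutive gaps at most $\delta$, such that neither $s_i$ nor $a-s_i$ is an integer for $1\le i\le J$. Let $\mathcal W_i$ be the set of $(n-k)$-planes containing at least $p^{a-s_i}$ points of $A$. We claim that
\begin{equation}\label{heavy}
\#\mathcal W_i\lesssim p^{s_i+\bM(a,s_i;n,k)+\delta},\qquad1\le i\le J .
\end{equation}
If $a-s_i>n-k$, then $\mathcal W_i$ is empty. Otherwise write $s_i=l+\ga$ and $a-s_i=d+\si$ as in \eqref{canon}, and note that $\ga,\si\in(0,1)$. Apply Corollary \ref{exponent} to $A$, with $n-k$ in place of $k$, with $\delta$ in place of $\e$, and with $m=l$. This gives \eqref{heavy}, because
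\[ (n-k-d-1)k+(d+2)l+\ga+(\ga-\si)_+=s_i+\bM(a,s_i;n,k). \]

Let $V\in E_{s-\e}(A;n,k)$. The cosets of $V$ outside $\mathcal W_1$ together contain at most $p^{s-\e}p^{a-s_1}\le p^{a-\delta}\le\frac12\#A$ points of $A$. Each plane is a coset of only one subspace, so
\[ \tfrac12\#A\cdot\#E_{s-\e}(A;n,k)\le\sum_{W\in\mathcal W_1}\#(A\cap W). \]
For $W\in\mathcal W_1$, let $i\le J$ be the largest index with $W\in\mathcal W_i$. Then $\#(A\cap W)\le p^{a-s_{i+1}}\le p^{a-s_i+\delta}$. By \eqref{heavy} and Lemma \ref{mono},
\[ \sum_{W\in\mathcal W_1}\#(A\cap W)\le\sum_{i=1}^Jp^{a-s_i+\delta}\,\#\mathcal W_i\lesssim p^{a+\bM(a,s;n,k)+\e}. \]
Dividing by $\#A\gtrsim p^a$ proves the theorem.
\end{proof}

\end{document}
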